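# The Poincaré problem for smooth varieties of dimension at least their codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V\subset\mathbb P^n$ be a smooth variety of dimension $m$ and codimension $k$, invariant by a one-dimensional foliation of degree $d$. Soares bounded $\deg V$ for odd-dimensional complete intersections along which the foliation is nondegenerate. We drop all three hypotheses. If $m\ge k$, then $V$ lies in a proper invariant subvariety $W$ with $\deg W\le C_nd^{\operatorname{codim}W}$. In particular, $\deg V\le C_nd^k$ if $V$ is maximal among proper invariant subvarieties. Both the range $m\ge k$ and the exponent $k$ are optimal. For $m\ge k+2$, and for $k=2\le m$, we bound $\deg V$ without assuming maximality.

## 1. Introduction

We work over $\mathbb C$, and varieties are irreducible. A foliation $\mathcal F$ of degree $d\ge1$ on $\mathbb P^n$ is a nonzero section of $T_{\mathbb P^n}(d-1)$. It is given by a homogeneous vector field $X$ with coefficients of degree $d$.

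A subvariety $W$ is *invariant* if $X(I_W)\subset I_W$ and $W\not\subset\operatorname{Sing}\mathcal F$. An invariant $V\ne\mathbb P^n$ is *maximal* if the only invariant subvarieties containing it are $V$ and $\mathbb P^n$. Invariant hypersurfaces are always maximal.

Throughout, $V\subset\mathbb P^n$ is smooth, of dimension $m\ge1$ and codimension $k\ge1$, with polar classes $\varrho_0=\deg V,\varrho_1,\dots,\varrho_m$. The Poincaré problem asks for a bound on $\deg V$ in terms of $d$ when $V$ is invariant.

### Previous results

Soares proved $\deg V\le d+1$ for hypersurfaces [S1]. The main theorem of [S2] states that $d\ge\varrho_m/\varrho_{m-1}$ if $V$ is a complete intersection, $m$ is odd and $\mathcal F$ is nondegenerate along $V$. Later work includes the following; see also the survey [Co].

- Esteves [Es] bounded the regularity of arithmetically Cohen–Macaulay invariant varieties under further hypotheses. Recent refinements for curves are in [CHPSU].
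- Corrêa and Jardim [CJ] gave a sectional genus bound, equivalent to $\varrho_1\le(d+m)\varrho_0$, assuming that $T_V$ is stable. For complete intersections of type $(d_1,\dots,d_k)$ it reads $\sum d_i\le d+n$.
- Olivares and Posada-Buriticá [OP] obtained the sharp threshold $d\ge\sum(d_i-1)$ for complete intersection surfaces.

A smooth complete intersection of type $(e,\dots,e)$ is invariant by a Jacobian vector field of degree $d=k(e-1)$, and has degree $((d+k)/k)^k$. So the problem is essentially settled for complete intersections. To my knowledge, no degree bound was available for arbitrary smooth invariant varieties of codimension $k\ge2$.

### New results

We write $C$ or $C_n$ for positive constants depending only on $n$. No hypothesis is made on the singularities of $\mathcal F$.

**Theorem A.** *Let $V$ be invariant by a foliation of degree $d$, with $m\ge k$.*

1. *There is an invariant subvariety $W$ with $V\subseteq W\ne\mathbb P^n$ and*
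$$\deg W\le C_n\,d^{\operatorname{codim}W}.$$
*In particular, if $V$ is maximal, then $\deg V\le C_nd^k$.*
2. *If $k\ge2$, then either $\deg V\le C_nd^{4(k-1)}$, or $W$ can be chosen with $\dim W\ge m+2$. In particular, $\deg V\le C_nd^4$ whenever $k=2$.*

**Theorem B.** *Let $V$ be invariant by a foliation of degree $d$, with $m\ge k+2$. Then*
$$\varrho_j\le(d+m)\varrho_{j-1}\quad(1\le j\le m),\qquad \deg V\le\sum_{j=0}^k(d+m)^j .$$
*If moreover $s=\lfloor m/k\rfloor\ge\max(3,k)$, then*
$$\deg V\le\Big(\frac{d+n}{k\cos\theta}\Big)^k,\qquad\theta=\frac{\pi(k-1)}{s+k-1}.$$

For fixed $k$, the coefficient of $d^k$ in the last bound tends to the complete intersection value $k^{-k}$ as $m\to\infty$.

**Theorem C.** *Fix $m,k\ge1$.*

1. *If $m<k$, there are foliations of bounded degree with smooth maximal invariant $m$-folds of unbounded degree. So Theorem A(1) fails with any function of $(n,d)$ as the bound.*
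2. *For every $e\ge1$, some foliation of degree at most $C_ne$ has a smooth maximal invariant $m$-fold of degree $e^k$. So the exponent in Theorem A(1) is optimal.*

It is conjectured that smooth varieties with $m\ge k$ that are not of general type have bounded degree; see [IT]. This was proved for $k=2$ by Ellingsrud–Peskine [EP] and Braun–Ottaviani–Schneider–Schreyer [BOSS], and for $m\ge k+2$ by Schneider [Sc]. Our method gives the following in the whole conjectured range.

**Corollary D.** *If $m\ge k$ and $V$ is not of general type, then $V$ lies on a hypersurface of degree at most $C_n$.*

Theorems A and C are the main contribution. Theorem B adapts Schneider's method. One case remains open: I do not bound the degree of every non-maximal $V$ when $k\ge3$ and $m\in\{k,k+1\}$.

## 2. Preliminaries

Put $\delta=\deg V$. Let $H$ be the hyperplane class, $N$ the normal bundle and $E=N(-1)$. Pullbacks are often omitted from the notation. There is an exact sequence
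$$0\to P^*\to\mathcal O_V^{\,n+1}\to E\to0,$$
where $P^*$ is the bundle of affine tangent spaces, of rank $m+1$. Both $P$ and $E$ are globally generated, and $\varrho_j=c_j(P)H^{m-j}$. Set
$$A=c_1(E)=c_1(P)=K_V+(m+1)H,\qquad B=A+H,\qquad\tau=\frac{B^m}{B^{m-1}H}.$$
Then $A$ is base point free, $B$ is very ample and $\tau\ge1$. The self-intersection formula gives
$$\delta H^k=c_k(N)=\sum_{j=0}^kc_j(E)H^{k-j}.\tag{1}$$

For cycle classes, write $\alpha\le\beta$ if $\beta-\alpha$ is represented by an effective $\mathbb Q$-cycle. We use three standard facts.

- **Positivity** [Fu, §12.1]. Multiplication by a Chern or Schur class of a globally generated bundle $G$ preserves this order. In particular, $0\le c_j(G)\le c_1(G)c_{j-1}(G)$.
- **Siu's criterion** [La, Theorem 2.2.15]. If $L,M$ are nef $\mathbb Q$-divisors on a projective $q$-fold and $L^q>qL^{q-1}M$, then $L-M$ is big.
- **Bogomolov's theorem** [Bo]. An invertible subsheaf of $\Omega_V^p$ has Iitaka dimension at most $p$.

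**Lemma 1.** *If $t\ge0$ is an integer and $K_V-tH$ is not big, then $\tau\le m(t+m+2)$. If $V$ is invariant by a foliation of degree $d$, then $K_V-(d-1)H$ is not big, so $\tau\le Cd$.*

*Proof.* The first claim is Siu's criterion applied to $K_V-tH=B-(t+m+2)H$. The foliation gives a nonzero section of
$$T_V(d-1)\cong\Omega_V^{m-1}\big((d-1)H-K_V\big),$$
so the second claim follows from Bogomolov's theorem. ∎

## 3. Equations of nearly minimal degree

Work in an affine chart meeting $V$. Let $R$ be the local ring of $\mathbb P^n$ at the generic point of $V$. It is regular of dimension $k$.

We use Walsh's converse to Bézout's theorem [Wa, Theorem 1.3], which refines work of Chardin and Philippon [CP]. It states that *$V$ is an irreducible component of $\{f_1=\dots=f_k=0\}$ for some polynomials with $\prod\deg f_i\le C\delta$.*

We also need an exchange inequality. Suppose that polynomials $f_1,\dots,f_k$ of degrees $b_1\le\dots\le b_k$ form a system of parameters of $R$. Let $h_1,\dots,h_j$ be polynomials forming part of another such system. The ideal $(f_1,\dots,f_i)$ has height $i$. By prime avoidance, we can therefore complete the second system by taking $h_i$, for $i>j$, to be a general linear combination of $f_1,\dots,f_i$. The refined Bézout theorem [Fu, §12.3] gives
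$$\operatorname{length}\big(R/(h_1,\dots,h_k)\big)\cdot\delta\le\deg h_1\cdots\deg h_j\cdot b_{j+1}\cdots b_k.\tag{2}$$

**Lemma 2.** *There are forms $g_1,\dots,g_k\in I_V$, of degrees $e_1\le\dots\le e_k$, whose differentials are independent at a general point of $V$ and such that*
$$e_1\cdots e_k\le C\delta.\tag{3}$$

*Proof.* Take Walsh's polynomials $f_i$, of degrees $b_1\le\dots\le b_k$. We construct inductively a regular system of parameters $g_1,\dots,g_k$ of $R$ with $\deg g_j\le Cb_j$.

Given $g_1,\dots,g_{j-1}$, let $\bar R=R/(g_1,\dots,g_{j-1})$. Some $h\in\{f_1,\dots,f_j\}$ is nonzero in $\bar R$. Let $\mu\ge1$ be its order there. In a regular local ring, the colength of a system of parameters is at least the product of their orders. Hence (2), applied to $g_1,\dots,g_{j-1},h$, gives
$$\mu\delta\le Cb_1\cdots b_k\le C\delta.$$
Thus $\mu\le C$.

For each $j$-element set $J$ of coordinates, consider the derivation
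$$\partial_J(f)=\det\frac{\partial(g_1,\dots,g_{j-1},f)}{\partial x_J}.$$
Near a general point of $V$, these derivations span the tangent bundle of the manifold $\{g_1=\dots=g_{j-1}=0\}$. So for any nonzero element of $\bar R$ of positive order, one of them lowers the order by exactly one.

After $\mu-1$ such steps, $h$ becomes a polynomial $g_j$ of order one in $\bar R$. Each step raises the degree by at most $\sum_{i<j}\deg g_i\le Cb_j$. Hence $\deg g_j\le Cb_j$. Finally, homogenize and reorder the $g_j$. ∎

Fix these forms. Let $W_j$ be the unique component of $\{g_1=\dots=g_j=0\}$ containing $V$. It has codimension $j$ and degree at most $e_1\cdots e_j$, and it is smooth at a general point of $V$. Also $W_k=V$.

The differentials $dg_i:E\to\mathcal O_V(e_i-1)$ define a rational section of the flag bundle of $E$. Resolve it by a birational morphism $\pi:V'\to V$, with $V'$ smooth and projective. We obtain surjections of vector bundles
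$$\pi^*E=E_k\to E_{k-1}\to\dots\to E_0=0,\qquad\operatorname{rk}E_j=j,$$
and generic isomorphisms $E_j\to\bigoplus_{i\le j}\mathcal O(e_i-1)$. Each $E_j$ is globally generated.

**Lemma 3.** *For $0\le i\le k-1$, we have $c_i(E)\le Ce_2\cdots e_k\,H^i$.*

*Proof.* Taking determinants gives $0\le c_1(E_j)\le ke_jH$. By the Whitney formula and positivity,
$$\begin{aligned}
c_i(E_j)&=c_i(E_{j-1})+c_{i-1}(E_{j-1})\big(c_1(E_j)-c_1(E_{j-1})\big)\\
&\le c_i(E_{j-1})+ke_jH\,c_{i-1}(E_{j-1}).
\end{aligned}$$
By induction and pushforward, $c_i(E)$ is at most $k^iH^i$ times the $i$-th elementary symmetric function of the $e_j$. For $i<k$, each monomial of that function is at most $e_2\cdots e_k$. ∎

## 4. Proof of Theorem A(1) and Corollary D

The next lemma controls the one term of (1) not covered by Lemma 3.

**Lemma 4.** *If $m\ge k$, then*
$$c_k(E)B^{m-k}\le n\tau\,c_{k-1}(E)HB^{m-k}.$$

*Proof.* Let $T\subseteq V$ be the intersection of $m-k$ general members of $|B|$, a smooth $k$-fold. Let $p:Y\to T$ be the bundle of lines in $P^*|_T$, so that $\dim Y=n$. The class $\zeta=c_1(\mathcal O_Y(1))$ is base point free. Since $c(P^*)^{-1}=c(E)$, we have $p_*\zeta^{m+j}=c_j(E)|_T$.

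The assertion is therefore $\zeta^n\le n\tau\zeta^{n-1}H$. If it fails, Siu's criterion shows that $\zeta-\tau H$ is big. Intersecting with nef classes gives
$$0\le(\zeta-\tau H)\zeta^mB^{k-1}=(A-\tau H)B^{m-1}=-HB^{m-1},$$
where the last equality is the definition of $\tau$. This is a contradiction. ∎

**Proposition 5.** *If $m\ge k$, then $e_1\le C\tau$.*

*Proof.* Multiply (1) by $B^{m-k}$, apply Lemmas 3 and 4, and divide by $H^kB^{m-k}>0$. This gives $\delta\le C\tau e_2\cdots e_k$. Now use (3). ∎

Corollary D follows from Proposition 5 and Lemma 1 with $t=0$.

*Proof of Theorem A(1).* By Lemma 1 and Proposition 5, $e_1\le Cd$.

Suppose that $W_j$ is not invariant, so $j<k$. The forms $g_1,\dots,g_j$ cut out $W_j$ transversally at its general point. Hence some $h=Xg_i$ with $i\le j$ does not vanish on $W_j$. The form $h$ vanishes on $V$, because $V$ is invariant, and it has degree less than $e_j+d$.

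Apply (2) to the system $g_1,\dots,g_k$ and the partial system $g_1,\dots,g_j,h$:
$$\delta\le e_1\cdots e_j\,(e_j+d)\,e_{j+2}\cdots e_k.$$
Together with (3), this gives $e_{j+1}\le C(e_j+d)$.

Let $r\ge1$ be the least index for which $W_r$ is invariant. It exists because $W_k=V$. By induction, $e_1,\dots,e_r\le Cd$. Thus $W=W_r$ has codimension $r$ and degree at most $Cd^r$. ∎

## 5. Proof of Theorem A(2)

The following estimate extends a key step of [EP] and [BOSS] to every codimension.

**Proposition 6.** *Suppose $m\ge k\ge2$. Put $W=W_{k-1}$ and $\sigma=\deg W$. Then*
$$\delta\le\sigma^4+2\sigma\tau.$$

This implies Theorem A(2). With $r$ as above, the case $r=k$ gives $\delta\le Cd^k$. If $r=k-1$, then $\sigma\le Cd^{k-1}$, so $\delta\le Cd^{4(k-1)}$. Otherwise $\dim W_r\ge m+2$.

We need a standard form of resolution of singularities.

**(R)** *A projective Gorenstein variety $Y$ has a projective resolution $\mu:\tilde Y\to Y$, an isomorphism over the smooth locus, with $K_{\tilde Y}=\mu^*K_Y-\Delta$. Here $\Delta$ lies over $\operatorname{Sing}Y$, and its components with negative coefficient have images of codimension at least $3$.*

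To obtain it, first normalize; the conductor is effective. Over each codimension-two singular point of the normalization, take the minimal resolution of the two-dimensional local ring. This is the blow-up of an ideal, which we extend globally. Then resolve the remaining singularities. Over the codimension-two points the canonical class is relatively nef, so $\Delta\ge0$ there by the negativity lemma.

*Proof of Proposition 6.*

**Step 1: a lower bound for $BH^{m-1}$.** On $V'$, put $Q=E_{k-1}(1)$. This is a quotient of $\pi^*T_{\mathbb P^n}$ whose kernel agrees generically with $\pi^*T_W$. We claim that
$$c_{k-1}(Q)\le\sigma H^{k-1}.$$

Compute $\pi^*[W]=\sigma H^{k-1}$ by intersecting $V'\times W\to\mathbb P^n\times\mathbb P^n$ with the diagonal [Fu, §§6.1, 8.1]. The inverse image of the diagonal is the graph of $V'\to W$. Its normal cone lies in $\pi^*T_{\mathbb P^n}$, and the intersection of this cone with the zero section is $\pi^*[W]$.

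The subbundle $\ker(\pi^*T_{\mathbb P^n}\to Q)$ is a component of the cone, and it contributes $c_{k-1}(Q)$. All other contributions are effective, because $\pi^*T_{\mathbb P^n}$ is globally generated [Fu, Theorem 12.1]. This proves the claim.

Consequently
$$\delta H^k=c_k(N)=c_{k-1}(Q)\big(B-c_1(E_{k-1})\big)\le\sigma H^{k-1}B.$$
Multiplying by $H^{m-k}$ gives
$$BH^{m-1}\ge\delta^2/\sigma.\tag{4}$$

**Step 2: the class of $V$ on a resolution of $W$.** A general projection to $\mathbb P^{m+2}$ maps $W$ finitely and birationally onto a hypersurface of degree $\sigma$, smooth at the image of a general point of $V$. Apply (R) to this hypersurface. Through the common normalization, we obtain a resolution $\tilde W\to W$ with
$$K_{\tilde W}=(\sigma-m-3)H-\Delta.$$
Let $D\subset\tilde W$ be the strict transform of $V$. It is not a component of $\Delta$. Since $V$ is smooth, $D\to V$ is an isomorphism outside a subset of codimension at least two in $V$.

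Let $\gamma\subset V$ be a curve cut out by general hyperplanes, or by general members of $|B|$. It avoids any prescribed subset of codimension two and is not contained in any prescribed divisor. In particular it lifts to the smooth locus of $D$, and
$$-(m+2)H\gamma\le K_{\tilde W}\gamma\le(\sigma-m-3)H\gamma.\tag{5}$$
The right inequality holds because $\gamma$ avoids the negative components of $\Delta$ and does not lie in $\Delta$. The left one follows from the ramification formula for a general projection $\tilde W\to\mathbb P^{m+1}$, which is étale at a general point of $D$.

By adjunction, $D\gamma=K_V\gamma-K_{\tilde W}\gamma$. Therefore
$$B\gamma-(\sigma-1)H\gamma\le D\gamma\le B\gamma.\tag{6}$$

Put $u=D-(\delta/\sigma)H$ on $\tilde W$. We have $H^{m+1}=\sigma$ and $DH^m=\delta$. Taking a linear section for $\gamma$ in (6), and using (4), we obtain
$$uH^m=0,\qquad u^2H^{m-1}=D^2H^{m-1}-\delta^2/\sigma\ge-\sigma\delta.\tag{7}$$

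**Step 3: the Hodge index theorem on a surface through $\gamma$.** A general linear space $\Lambda$ of dimension $k-1$ misses $V$ and meets $W$ transversally in $\sigma$ points. Blow up these points on $\tilde W$ to obtain $\hat W$. Projection from $\Lambda$ becomes a morphism $\rho:\hat W\to\mathbb P^m$.

Each exceptional divisor is a section of $\rho$, so the general fibre is a smooth connected curve. The class $h=\rho^*\mathcal O(1)$ equals $H$ minus the sum of these divisors. The morphism $\rho$ is flat outside a subset of codimension two in $\mathbb P^m$, and the projection $V\to\mathbb P^m$ is finite and surjective.

Now take $\gamma$ general of class $B^{m-1}$. Put $\ell=H\gamma$, so that $B\gamma=\tau\ell$. The image of $\gamma$ in $\mathbb P^m$ avoids the non-flat locus and meets the locus of smooth connected fibres. Hence
$$S=\gamma\times_{\mathbb P^m}\hat W$$
is an integral Gorenstein surface, and $\omega_{S/\gamma}$ is the pullback of $K_{\hat W}+(m+1)h$. The class of $S$ pushes forward to $\ell h^{m-1}$ on $\hat W$.

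Let $\tilde S\to S$ be given by (R). In dimension two the divisor $\Delta$ of (R) is effective, and here it is contained in fibres over $\gamma$. Let $\Sigma\subset\tilde S$ be the section defined by $\gamma\subset\hat W$. Adjunction and (5) give
$$\Sigma^2=-K_{\tilde S/\gamma}\Sigma\ge-\big(K_{\hat W}+(m+1)h\big)\gamma\ge-(\sigma-2)\ell.$$

Put $v=\Sigma-H/\sigma$. By the projection formula and (7), on $\tilde S$ we have
$$H^2=\sigma\ell,\qquad uH=vH=0,\qquad u^2\ge-\sigma\delta\ell,\qquad v^2=\Sigma^2-\ell/\sigma\ge-\sigma\ell.$$
The intersection form is negative definite on $H^\perp$, so $|uv|\le\sigma\ell\sqrt\delta$. On the other hand, (6) gives
$$uv=D\gamma-\delta\ell/\sigma\le(\tau-\delta/\sigma)\ell.$$
Therefore
$$\delta\le\sigma\tau+\sigma^2\sqrt\delta\le\sigma\tau+\tfrac12(\sigma^4+\delta),$$
which is the assertion. ∎

## 6. Proof of Theorem B

Barth's theorem [Ba] states that $H^i(\mathbb P^n,\mathbb Q)\to H^i(V,\mathbb Q)$ is an isomorphism for $i\le m-k$. Thus $A\equiv aH$ with $a\ge0$. By Lemma 1, the class $K_V-(d-1)H\equiv(a-m-d)H$ is not big. Hence $a\le d+m$.

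Positivity for $P$ gives $\varrho_j\le a\varrho_{j-1}$. Positivity for $E$ gives $c_j(E)H^{m-j}\le a^j\delta$. So (1) yields $\delta\le\sum_{j=0}^ka^j$.

Now let $s\ge\max(3,k)$. Since $m\ge3k$, Barth's theorem gives $c_j(N)=a_jH^j$ in cohomology for $0\le j\le k$. Here $a_0=1$, $a_1=a+k\le d+n$ and $a_k=\delta$. Set $a_j=0$ for all other $j$.

A nonzero minor of order at most $s$ of the Toeplitz matrix $(a_{j-i})$ computes a skew Schur class of $N$ of degree at most $sk\le m$. That class is a nonnegative combination of Schur classes, so the minor is nonnegative.

Schoenberg's theorem [Sb] states that a polynomial $\sum_{j=0}^ka_jz^j$ with this property and with $a_0,a_k>0$ has no zeros in the sector $|\arg z|<s\pi/(s+k-1)$. Writing the polynomial as $\prod(1+r_iz)$, we get $|\arg r_i|\le\theta<\pi/2$. Hence
$$\delta=\prod|r_i|\le\Big(\frac1k\sum|r_i|\Big)^k\le\Big(\frac{a_1}{k\cos\theta}\Big)^k.\qquad∎$$

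## 7. Proof of Theorem C

Let $G\subset GL_n$ be the stabilizer of $\mathbb C^m\subset\mathbb C^n$. Its only nonempty closed invariant subsets of $\mathbb P^{n-1}$ are $\mathbb P^{m-1}$ and $\mathbb P^{n-1}$. It has a finitely generated Zariski dense subgroup: take the elementary matrices in $G$ and a diagonal matrix with multiplicatively independent entries.

Realize this subgroup as the monodromy group of a local system on $\mathbb P^1$ minus finitely many points. By [De], the local system extends to a rank $n$ bundle $\mathcal E_0$ on $\mathbb P^1$ with a logarithmic connection. It has a unique nonzero proper flat subbundle $\mathcal S_0$, of rank $m$.

Parallel transport defines a foliation on the bundle of lines $\mathbb P(\mathcal E_0)$. The general fibre of an invariant subvariety containing $\mathbb P(\mathcal S_0)$ is invariant under monodromy, hence under $G$. Thus $\mathbb P(\mathcal S_0)$ is maximal. Maximality persists under any birational map that is an isomorphism at its generic point.

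### Proof of (1)

**Making the degree grow.** At a regular point, choose a local coordinate $z$ and a flat frame $v_1,\dots,v_n$ whose first $m$ vectors span $\mathcal S_0$. For $\nu\ge1$, modify $\mathcal E_0$ at this point by using the frame
$$z^{k\nu}v_1,\dots,z^{k\nu}v_m,\ z^{-m\nu}v_{m+1},\dots,z^{-m\nu}v_n.$$
We obtain bundles $\mathcal S_\nu\subset\mathcal E_\nu$ with the same monodromy and with logarithmic poles in a fixed finite set $Z$. Moreover
$$\deg\mathcal E_\nu=\deg\mathcal E_0,\qquad\deg\mathcal S_\nu=\deg\mathcal S_0-mk\nu.$$

Write $\mathcal E_\nu=\bigoplus\mathcal O(a_i)$ with $a_1\ge\dots\ge a_n$. Suppose $a_i-a_{i+1}>|Z|-2$, and put $\mathcal E'=\bigoplus_{j\le i}\mathcal O(a_j)$. The linear map $\mathcal E'\to(\mathcal E_\nu/\mathcal E')\otimes\Omega^1(Z)$ induced by the connection then vanishes. So $\mathcal E'=\mathcal S_\nu$. This is impossible for large $\nu$, because the slope of $\mathcal E'$ is at least that of $\mathcal E_0$.

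Hence only finitely many splitting types occur. Along a subsequence, $\mathcal E_\nu$ is a fixed bundle $\mathcal E$. Put $Y=\mathbb P(\mathcal E)$ and $V_\nu=\mathbb P(\mathcal S_\nu)$, and let $f$ be the fibre class.

**Passing to $\mathbb P^n$.** Fix $b$ such that $L=\mathcal O_Y(1)+bf$ is very ample. For each $\nu$, choose general sections $w_0\in H^0(L)$ and $w_1,\dots,w_{n-1}\in H^0(L+f)$. With coordinates $(s:t)$ on $\mathbb P^1$, define
$$\phi=(sw_0:tw_0:w_1:\dots:w_{n-1}):Y\dashrightarrow\mathbb P^n.$$
The $w_i$ are homogeneous coordinates on a general fibre. So $\phi$ is birational, and it is an isomorphism at the generic point of $V_\nu$.

In these coordinates the connection is a linear system $w'=M(t/s)w$. Since $\mathcal E$, $b$ and $Z$ are fixed, the entries of $M$ are rational functions of degree bounded independently of $\nu$. The induced foliations of $\mathbb P^n$ therefore have bounded degree.

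**Smoothness.** We show that $\phi$ embeds $V_\nu$. The hypothesis $m<k$ means $n-1\ge2m$.

The divisor $D=V_\nu\cap\{w_0=0\}$ is smooth of dimension $m-1$. The general sections $w_1,\dots,w_{n-1}$ embed it in $\mathbb P^{n-2}$, since $n-2\ge2(m-1)+1$. So $\phi|_{V_\nu}$ is a morphism, and $D$ is the scheme-theoretic preimage of this $\mathbb P^{n-2}$. It follows that $\phi|_{V_\nu}$ is immersive along $D$ and separates each point of $D$ from all other points.

Away from $D$, the first two coordinates recover the projection to $\mathbb P^1$. It remains to separate pairs of points in one fibre, and vertical tangent directions. These form families of dimension at most $2m-1$. Failure to separate one of them imposes $n-1\ge2m$ independent linear conditions on $(w_1,\dots,w_{n-1})$. A general choice therefore separates them all.

Thus $\phi(V_\nu)$ is smooth and maximal, and its degree is
$$(L+f)^m\cdot V_\nu=m(b+1)-\deg\mathcal S_\nu\longrightarrow\infty.\qquad∎$$

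### Proof of (2)

Choose rational fibre coordinates $w_0,\dots,w_{n-1}$ on $\mathcal E_0$ with $\mathcal S_0=\{w_m=\dots=w_{n-1}=0\}$. Use $(t/s,w_1/w_0,\dots,w_{n-1}/w_0)$ as affine coordinates on $\mathbb P^n$. This gives a fixed foliation, defined by a vector field $X_0$ of degree $d_0$, for which a linear space $\Pi$ of codimension $k$ is maximal.

Let $\psi$ be a general endomorphism of $\mathbb P^n$ given by forms of degree $e$. Then $V=\psi^{-1}(\Pi)$ is a smooth complete intersection of degree $e^k$, and $\psi$ is étale at its generic point. The pullback foliation is defined by $\operatorname{adj}(D\psi)\,(X_0\circ\psi)$, which has degree $n(e-1)+d_0e\le Ce$.

Any invariant subvariety containing $V$ maps finitely onto an invariant subvariety containing $\Pi$. So $V$ is maximal. ∎

## References

- [Ba] W. Barth, *Transplanting cohomology classes in complex-projective space*, Amer. J. Math. 92 (1970).
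- [Bo] F. Bogomolov, *Holomorphic tensors and vector bundles on projective varieties*, Math. USSR Izv. 13 (1979).
- [BOSS] R. Braun, G. Ottaviani, M. Schneider, F.-O. Schreyer, *Boundedness for nongeneral-type 3-folds in $\mathbb P^5$*, in Complex Analysis and Geometry, Plenum, 1993.
- [CHPSU] M. Chardin, S. H. Hassanzadeh, C. Polini, A. Simis, B. Ulrich, *Bounds on the degrees of vector fields*, arXiv:2403.09870.
- [CJ] M. Corrêa, M. Jardim, *Bounds for sectional genera of varieties invariant under Pfaff fields*, arXiv:1102.2390.
- [Co] M. Corrêa, *Analytic varieties invariant by foliations and Pfaff systems*, arXiv:2108.05676.
- [CP] M. Chardin, P. Philippon, *Régularité et interpolation*, J. Algebraic Geom. 8 (1999).
- [De] P. Deligne, *Équations différentielles à points singuliers réguliers*, Lecture Notes in Math. 163, 1970.
- [EP] G. Ellingsrud, C. Peskine, *Sur les surfaces lisses de $\mathbb P^4$*, Invent. Math. 95 (1989).
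- [Es] E. Esteves, *The Castelnuovo–Mumford regularity of an integral variety of a vector field on projective space*, Math. Res. Lett. 9 (2002).
- [Fu] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.
- [IT] P. Ionescu, M. Toma, *Boundedness for some special families of embedded manifolds*, Contemp. Math. 162 (1994).
- [La] R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Springer, 2004.
- [OP] J. Olivares, D. Posada-Buriticá, *Effective results for foliations on smooth projective complete intersection surfaces*, arXiv:2608.09877.
- [S1] M. G. Soares, *The Poincaré problem for hypersurfaces invariant by one-dimensional foliations*, Invent. Math. 128 (1997).
- [S2] M. G. Soares, *Projective varieties invariant by one-dimensional foliations*, Ann. of Math. 152 (2000).
- [Sb] I. J. Schoenberg, *On the zeros of the generating functions of multiply positive sequences and functions*, Ann. of Math. 62 (1955).
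- [Sc] M. Schneider, *Boundedness of low-codimensional submanifolds of projective space*, Internat. J. Math. 3 (1992).
- [Wa] M. N. Walsh, *The polynomial method over varieties*, Invent. Math. 222 (2020); arXiv:1811.07865.
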